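\documentclass[12pt,reqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\bC{\mathbb{C}}
\def\bR{\mathbb{R}}
\def\bQ{\mathbb{Q}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cH{\mathcal{H}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cR{\mathcal{R}}
\def\cY{\mathcal{Y}}
\def\GL{\mathrm{GL}}
\def\Log{\mathrm{Log}\,}
\def\trop{\mathrm{trop}\,}
\def\Trop{\mathrm{Trop}\,}
\def\dist{\mathrm{dist}}
\def\Re{\mathrm{Re}\,}
\def\eps{\varepsilon}
\def\<{\langle}
\def\>{\rangle}

\begin{document}
\baselineskip=15pt

\title{Tropical limit of spherical amoebas}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $Y$ be a subvariety of $\GL_d(\bC)$ and let $\Log Y$ be its amoeba, formed by the logarithms
of the singular values of the matrices in $Y$. Delloque and Kaveh conjectured that $p^{-1}\Log Y$
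tends to the tropical variety of $Y$ as $p$ tends to $\infty$. Batyrev, Harada, Hofscheier and Kaveh
asked when the corresponding statement holds in a spherical homogeneous space. We show that it always
holds. In fact the amoeba lies at finite Hausdorff distance from the tropical variety, which gives the
exact rate $1/p$. We extend this estimate to degenerating families and prove a version that is uniform
over all subvarieties of bounded degree. For matrices we also find the limit of the sets
$\{|y|^{1/p}:y\in Y\}$.
\end{abstract}

\section{Introduction}

When $Y$ is a subvariety of the torus $(\bC^*)^d$, its amoeba $\Log Y$ is the image of $Y$ under
$y\mapsto(\log|y_1|,\dots,\log|y_d|)$. Its tropical variety $\Trop Y$ is the closure of the set
obtained in the same way from the points of $Y$ over the field of Puiseux series in $t$, with the order
of the pole at $t=0$ in place of $\log|\cdot|$. (With this sign convention $\Trop Y$ is the negative of
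the usual tropical variety.) The two sets are related by the classical formula
\begin{equation}\label{F-1.1}
\lim_{p\to\infty}p^{-1}\Log Y=\Trop Y,
\end{equation}
which goes back to Bergman \cite{Ber} and to Bieri and Groves \cite{BG}. Versions in which $Y$
degenerates as $p\to\infty$ were proved in \cite{Mi} for hypersurfaces and in \cite{Jo} in general.

Both sides of \eqref{F-1.1} make sense for a subvariety $Y$ of $\GL_d(\bC)$. The moduli of the
coordinates are replaced by the singular values, and the pole orders of the coordinates by those of the
invariant factors. Along a single curve $y(t)$ the first quantities are asymptotic to the second, as
shown by Kaveh and Makhnatch \cite{KMa}. Delloque and Kaveh \cite[Section 4]{DK} conjectured that
\eqref{F-1.1} holds for every subvariety of $\GL_d(\bC)$, and obtained partial results.

The torus and $\GL_d(\bC)$ are examples of spherical homogeneous spaces $G/H$. Tropical varieties in
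such spaces were introduced by Tevelev and Vogiannou \cite{TV}. Kaveh and Manon \cite{KM} proposed the
corresponding amoebas and proved one inclusion in \eqref{F-1.1}, for a logarithm map built from a Cartan
decomposition. Batyrev, Harada, Hofscheier and Kaveh \cite{BHHK} defined logarithm maps for all
quasi-affine $G/H$ and asked under what conditions \eqref{F-1.1} holds in the sense of Kuratowski. They
proved it when $G/H$ is horospherical. Even the case $Y=G/H$ was left open there: the valuation cone was
shown to be contained in the limit, with equality in a number of examples.

The purpose of this paper is to settle the conjecture and the question. No condition is needed, and
more than convergence is true. For every spherical homogeneous space, quasi-affine or not, and every
subvariety $Y$, there is a finite $M$ such that
\begin{equation}\label{F-1.2}
\dist\bigl(p^{-1}\Log Y,\Trop Y\bigr)=M/p,\qquad p>0.
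\end{equation}
Here $\dist$ is the Hausdorff distance between the entire, usually unbounded, sets.

The method comes from the work of Audenaert and Hiai \cite{AH} on the limit of
$(A^{p/2}B^pA^{p/2})^{1/p}$ as $p\to\infty$. They pass to antisymmetric tensor powers and squeeze the
largest eigenvalue between constant multiples of a sum of squared moduli. No leading terms can cancel in
such a sum, so the limit is a maximum over non-zero minors. The constants in this squeeze do not depend on
the matrix, and it can therefore be applied to all points of a variety at once. In a spherical space the
antisymmetric tensor powers are replaced by other finite-dimensional modules.

What is then left is to compare logarithms with pole orders on a semialgebraic set. The closest earlier
result is due to Alessandrini \cite{Al}, who identified the logarithmic limit set of a semialgebraic set
with a non-Archimedean amoeba. Combined with the squeeze it would give another route to the bare limit
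\eqref{F-1.1}. To obtain \eqref{F-1.2} and its extensions we prove a comparison with bounded error which is
uniform in parameters. Its proof uses an elementary case of the preparation theorems of \cite{Pa,LR,DS}.

In Section \ref{sec2} we prove this comparison and deduce \eqref{F-1.2} for matrices. Section \ref{sec3}
extends \eqref{F-1.2} to spherical homogeneous spaces. In Section \ref{sec4} we let $Y$ vary. We obtain the
rate $1/p$ for degenerating families, and show that every amoeba is close to a tropical variety with an
error that is uniform in any algebraic family. Section \ref{sec5} returns to matrices and finds the limit of
$\{|y|^{1/p}:y\in Y\}$, which records the singular vectors as well. Two technical lemmas are proved in the
appendices.

\section{Limit of $p^{-1}\Log Y$ for matrices \label{sec2}}

Let $\cH$ be the field of Hahn series $z=\sum_\gamma z_\gamma t^\gamma$ with real coefficients, real
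exponents and well-ordered support. It is real closed, and $z>0$ means that the lowest non-zero coefficient
is positive. Throughout, $\cR$ is a real closed subfield of $\cH$ containing $\bR(t)$, and
$\cC:=\cR(\sqrt{-1})$. The main examples are $\cH$ itself and the fields of formal and of convergent real
Puiseux series. For non-zero $z\in\cC$ put $\nu(z):=-\min\{\gamma:z_\gamma\ne0\}$, and put
$\nu(0):=-\infty$. Then $\nu(zz')=\nu(z)+\nu(z')$ and
\begin{equation}\label{F-2.1}
0<z\le z'\ \Longrightarrow\ \nu(z)\le\nu(z'),\qquad
\nu\Bigl(\sum_i|z_i|^2\Bigr)=2\max_i\nu(z_i).
\end{equation}
We apply $\log$ and $\nu$ to vectors coordinatewise, and write $\bR_+:=(0,\infty)$.

By the Tarski-Seidenberg principle \cite[Chapter 5]{BCR}, a semialgebraic set $S$ has an extension
$S(\cR)$ defined by the same formula. Semialgebraic maps extend too, and first-order statements about these
sets and maps remain true over $\cR$. A complex variety $Y$ is regarded as a semialgebraic set by taking real
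and imaginary parts. Then $Y(\cR)$ is the set $Y(\cC)$ of its $\cC$-points.

For $y\in\GL_d(\bC)$ with singular values $s_1(y)\ge\dots\ge s_d(y)$ define
$$
\Log y:=(\log s_1(y),\dots,\log s_d(y)).
$$
Write $y_{I,J}$ for the submatrix with rows in $I$ and columns in $J$. For $y\in\GL_d(\cC)$ define
$$
\eta_k(y):=\max\{\nu(\det y_{I,J}):|I|=|J|=k\},\qquad
\trop y:=\bigl(\eta_k(y)-\eta_{k-1}(y)\bigr)_{k=1}^d,
$$
where $\eta_0:=0$. The entries of $\trop y$ are the pole orders of the invariant factors in the Smith normal
form of $y$. For a semialgebraic $Y\subset\GL_d(\bC)$ let $\Trop Y$ be the closure of $\trop Y(\cR)$.

The first lemma is the squeeze of \cite[Lemmas 2.2 and 2.3]{AH}, stated for an arbitrary matrix. Let
$$
f_k(y):=\Biggl(\sum_{|I|=|J|=k}|\det y_{I,J}|^2\Biggr)^{1/2},\qquad f:=(f_1,\dots,f_d),
$$
and let $\ell(\xi):=(\xi_1,\xi_2-\xi_1,\dots,\xi_d-\xi_{d-1})$.

\begin{lemma}\label{L-2.1}
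The difference $\Log y-\ell(\log f(y))$ is bounded on $\GL_d(\bC)$, and $\trop y=\ell(\nu f(y))$ on
$\GL_d(\cC)$.
\end{lemma}

\begin{proof}
The antisymmetric tensor power $y^{\wedge k}$ has entries $\det y_{I,J}$. Its operator norm is
$s_1\cdots s_k$ and its Hilbert-Schmidt norm is $f_k(y)$. Hence
$$
s_1\cdots s_k\le f_k(y)\le\binom dk^{1/2}s_1\cdots s_k,
$$
which gives the first assertion. The second holds because $\nu(f_k(y))=\eta_k(y)$ by \eqref{F-2.1}.
\end{proof}

We next compare $\log f$ with $\nu f$. The Hausdorff distance $\dist(E,E')\in[0,\infty]$ is used for arbitrary
non-empty subsets of a Euclidean space, so it vanishes exactly when $E$ and $E'$ have the same closure.
Let $\cP$ be the class of maps $P$ that assign to each $\gamma\in\bR^m$ a non-empty set
$P(\gamma)\subset\bR^s$ (for some $m,s$) and have the following properties:
\begin{itemize}
\item[(a)] the graph $\{(\gamma,\xi):\xi\in P(\gamma)\}$ is a finite union of closed rational polyhedral cones;
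\item[(b)] $\dist(P(\gamma),P(\gamma'))\le L\|\gamma-\gamma'\|$ for some constant $L$.
\end{itemize}
By (a), $P(\gamma)$ is a finite union of polyhedra and $P(p\gamma)=pP(\gamma)$ for $p>0$. With
$P(E):=\bigcup_{\gamma\in E}P(\gamma)$, property (b) gives
\begin{equation}\label{F-2.2}
\dist(P(E),P(E'))\le L\,\dist(E,E').
\end{equation}

\begin{lemma}\label{L-2.2}
The class $\cP$ contains the rational linear maps and is closed under composition and finite unions. For each
$q\in\bQ^s$ it contains
$$
T(\xi,u,v):=\{\xi+\tau q:\tau\in[u,v]\cup[v,u]\},\qquad\xi\in\bR^s,\ u,v\in\bR,
$$
as well as the three maps in which $\tau$ ranges over $(-\infty,v]$, $[u,\infty)$ or $\bR$, the unused
arguments being omitted.
\end{lemma}

\begin{proof}
Finite unions of rational polyhedral cones are preserved by products, intersections and rational linear maps.
This gives (a) for compositions, and (b) follows from \eqref{F-2.2}. Unions and linear maps are immediate.
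The graph of $T$ is a rational linear image of the union of the cones $\{u\le\tau\le v\}$ and
$\{v\le\tau\le u\}$ in the variables $(\xi,u,v,\tau)$. Moving the endpoints of an interval by at most $\delta$
moves the interval by at most $\delta$, which gives (b). The other three maps are handled in the same way.
\end{proof}

The following is a weak form of the preparation theorems in \cite{Pa,LR,DS}. A short direct proof is given in
Appendix A.

\begin{lemma}\label{L-2.3}
Let $S\subset\bR^n\times\bR$ and $f:S\to\bR_+^s$ be semialgebraic. Then $S$ is a finite union of sets, each of
which is either the graph of a semialgebraic function on a set $Z\subset\bR^n$, or a band
$$
\{(z,\theta(z)+\sigma r):z\in Z,\ \alpha(z)<r<\beta(z)\},\qquad\sigma\in\{1,-1\},
$$
on which, for some constant $M$ and some $q\in\bQ^s$,
\begin{equation}\label{F-2.3}
M^{-1}a_i(z)r^{q_i}\le f_i(z,\theta(z)+\sigma r)\le Ma_i(z)r^{q_i},\qquad1\le i\le s.
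\end{equation}
Here $Z$, $\theta:Z\to\bR$ and $a:Z\to\bR_+^s$ are semialgebraic, and $\alpha<\beta$ are semialgebraic
functions from $Z$ to $\bR_+$, except that $\alpha\equiv0$ and $\beta\equiv\infty$ are also allowed.
\end{lemma}

For $S\subset\bR^k\times\bR^n$ and $b\in\bR^k$ write $S_b:=S\cap(\{b\}\times\bR^n)$, and similarly over $\cR$.
The next lemma says that one and the same polyhedral formula computes both the logarithms and the pole orders
on every fibre.

\begin{lemma}\label{L-2.4}
Let $S\subset\bR^k\times\bR^n$ and $f:S\to\bR_+^s$ be semialgebraic. The projection $\cB\subset\bR^k$ of $S$ is a
finite union of semialgebraic sets $\cB'$, for each of which there are a semialgebraic map
$c:\cB'\to\bR_+^m$, a map $P\in\cP$ and a constant $M$, all independent of $\cR$, such that
\begin{align}
\dist\bigl(\log f(S_b),P(\log c(b))\bigr)&\le M,&&b\in\cB', \label{F-2.4}\\
\dist\bigl(\nu f(S_b(\cR)),P(\nu c(b))\bigr)&=0,&&b\in\cB'(\cR). \label{F-2.5}
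\end{align}
\end{lemma}

\begin{proof}
First suppose that $S$ is a finite union of semialgebraic sets for which the lemma holds. Partition $\cB$
according to which of their sets $\cB'$ contain $b$. On each part, concatenate the corresponding maps $c$ and
take the union of the corresponding maps $P$. Since
$\dist(\bigcup E_j,\bigcup E_j')\le\max_j\dist(E_j,E_j')$, the lemma holds for $S$.

We now use induction on $n$. For $n=0$ take $c=f$ and let $P$ be the identity. For $n\ge1$ we may assume, by
Lemma \ref{L-2.3} and the first paragraph, that $S$ is a graph or a band over some
$Z\subset\bR^k\times\bR^{n-1}$. If $S$ is the graph of $\theta$, apply the induction hypothesis to
$z\mapsto f(z,\theta(z))$.

Let $S$ be a band. Put $g:=(a,\alpha,\beta)$, omitting $\alpha$ if $\alpha\equiv0$ and $\beta$ if
$\beta\equiv\infty$, and let $T$ be the matching map of Lemma \ref{L-2.2} for the vector $q$. Write $S_z$ for the
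part of $S$ over $z$. For $z\in Z$, the number $\log r$ runs over the interval $(\log\alpha(z),\log\beta(z))$.
Hence \eqref{F-2.3} yields
\begin{equation}\label{F-2.6}
\dist\bigl(\log f(S_z),T(\log g(z))\bigr)\le\sqrt s\,\log M.
\end{equation}
For $z\in Z(\cR)$ the inequalities \eqref{F-2.3} remain true. By \eqref{F-2.1} they give the exact identity
$\nu f=\nu a(z)+\nu(r)q$ on $S_z(\cR)$, and $\nu(r)$ lies in the closed interval between $\nu(\alpha(z))$ and
$\nu(\beta(z))$ (with $\nu(\infty):=\infty$). Every rational $\tau$ in the interior of this interval is attained,
by $r=t^{-\tau}$. If the interval is a single point, that point is attained by any admissible $r$. Therefore
\begin{equation}\label{F-2.7}
\dist\bigl(\nu f(S_z(\cR)),T(\nu g(z))\bigr)=0.
\end{equation}
Taking unions over $z\in Z_b$ in \eqref{F-2.6} and over $z\in Z_b(\cR)$ in \eqref{F-2.7}, we get
$$
\dist\bigl(\log f(S_b),T(\log g(Z_b))\bigr)\le\sqrt s\,\log M,\qquad
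\dist\bigl(\nu f(S_b(\cR)),T(\nu g(Z_b(\cR)))\bigr)=0.
$$
The induction hypothesis for $Z$ and $g$ provides sets $\cB'$ with maps $c$ and $P'$. By \eqref{F-2.2} and Lemma
\ref{L-2.2}, the same sets with the maps $c$ and $P:=T\circ P'$ satisfy \eqref{F-2.4} and \eqref{F-2.5}.
\end{proof}

When there is no parameter, $c$ is a constant vector. Then $\nu c=0$, and $P(\log c)$ is at finite distance from
$P(0)$. So for all semialgebraic $S\ne\emptyset$ and $f:S\to\bR_+^s$ we have
\begin{equation}\label{F-2.8}
\overline{\nu f(S(\cR))}=P(0),\qquad\dist\bigl(\log f(S),P(0)\bigr)<\infty,
\end{equation}
where $P(0)$ is a finite union of rational polyhedral cones that does not depend on $\cR$.

We can now prove the conjecture of \cite{DK}. It is formulated there for the images of our sets under all
permutations of the coordinates, which does not affect the statement.

\begin{thm}\label{T-2.5}
Let $Y$ be a non-empty subvariety, or any non-empty semialgebraic subset, of $\GL_d(\bC)$. Then $\Trop Y$ is a
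finite union of rational polyhedral cones, independent of $\cR$, and $M:=\dist(\Log Y,\Trop Y)$ is finite.
In particular \eqref{F-1.2} holds.
\end{thm}

\begin{proof}
Apply \eqref{F-2.8} to $Y$ and the map $f$ of Lemma \ref{L-2.1}. That lemma gives $\Trop Y=\ell(P(0))$ and
$\dist(\Log Y,\ell(P(0)))<\infty$. Since $\Trop Y$ is invariant under positive scalars, \eqref{F-1.2} follows by
rescaling.
\end{proof}

Thus the rate $1/p$ is exact unless the closure of $\Log Y$ already equals $\Trop Y$. The following consequence
shows a use of the bounded error for which the limit alone would not suffice. The subgroups in it need not be
reductive.

\begin{cor}\label{C-2.6}
Let $H$ and $H'$ be real algebraic subgroups of $\GL_d(\bR)$. Then $H'$ acts properly on $\GL_d(\bR)/H$ if and only
if $\Trop H\cap\Trop H'=\{0\}$.
\end{cor}

\begin{proof}
By the criterion of Benoist \cite{Be} and Kobayashi \cite{Ko}, the action is proper if and only if, for every
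$r>0$, the points of $\Log H'$ within distance $r$ of $\Log H$ form a bounded set. By Theorem \ref{T-2.5} we may
replace $\Log$ by $\Trop$ in this condition. Two closed cones satisfy it exactly when they meet only at $0$.
\end{proof}

\section{Extension to spherical homogeneous spaces \label{sec3}}

Let $G$ be a connected complex reductive group, $K$ a maximal compact subgroup with normalized Haar measure $dk$,
and $B$ a Borel subgroup. Let $X=G/H$ be spherical, that is, $B$ has an open orbit $X^0$ in $X$. Write
$\pi:G\to X$ for the quotient map. The weights of the $B$-eigenfunctions in $\bC(X)$ form a lattice $\Lambda$.
Fix $x_0\in X^0$, and let $f_\chi$ be the unique eigenfunction of weight $\chi\in\Lambda$ with $f_\chi(x_0)=1$.
It has no zeros or poles on $X^0$, and $f_{\chi+\chi'}=f_\chi f_{\chi'}$. We define two maps with values in
$N:=\mathrm{Hom}(\Lambda,\bR)$ by
\begin{align}
\<\Log x,\chi\>&:=\int_K\log|f_\chi(kx)|\,dk,&&x\in X, \label{F-3.1}\\
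\<\trop x,\chi\>&:=\nu\bigl(f_\chi(gx)\bigr)\quad\mbox{for generic }g\in G,&&x\in X(\cC). \label{F-3.2}
\end{align}
Here generic means in a non-empty Zariski open set of complex points, depending on $x$ and $\chi$. That both maps
are well defined will be seen below.

Let $\Trop Y$ be the closure of $\trop Y(\cC)$. Over Puiseux series, $-\trop$ is the spherical tropicalization map
of \cite{TV}. So $-\Trop Y$ is the closure $\mathrm{strop}\,Y$ of the spherical tropical variety, and $-\Trop X$ is
the valuation cone. The map \eqref{F-3.1} is convenient because it exists for every $X$. We will see that it
differs by a bounded amount from the maps of \cite{BHHK}.

The proof of the next lemma is postponed to Appendix B. Since $K$ is Zariski dense in $G$, the norm $\|\cdot\|_2$ of
$L^2(K)$ is a norm on $\bC[G]$.

\begin{lemma}\label{L-3.1}
For every finite-dimensional subspace $E\subset\bC[G]$ there is a constant $M$ such that
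$$
\Bigl|\int_K\log|u(k)|\,dk-\log\|u\|_2\Bigr|\le M,\qquad u\in E,\ u\ne0.
$$
\end{lemma}

The analogue of Lemma \ref{L-2.1} is as follows.

\begin{lemma}\label{L-3.2}
For non-zero $h\in\bC[G]$ the function $\phi_h(g):=\int_K|h(kg)|^2\,dk$ is a strictly positive real polynomial
function on $G$. Moreover:
\begin{itemize}
\item[(i)] $\int_K\log|h(kg)|\,dk-\frac12\log\phi_h(g)$ is bounded on $G$;
\item[(ii)] for every $g\in G(\cC)$ we have $\nu(h(g'g))=\frac12\nu(\phi_h(g))$ for generic $g'\in G$.
\end{itemize}
\end{lemma}

\begin{proof}
The translates $g'\mapsto h(g'g)$ span a finite-dimensional space $E\subset\bC[G]$. Choose a basis $a_1,\dots,a_n$ of
$E$ that is orthonormal in $L^2(K)$. Then
$$
h(g'g)=\sum_ia_i(g')b_i(g),\qquad\phi_h=\sum_i|b_i|^2,
$$
with $b_i\in\bC[G]$. No translate of $h$ is zero, so the $b_i$ have no common zero on $G$, and hence none on $G(\cC)$.
Assertion (i) is Lemma \ref{L-3.1} for $E$.

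For (ii), put $\gamma:=\max_i\nu(b_i(g))$, which equals $\frac12\nu(\phi_h(g))$ by \eqref{F-2.1}. Let $\beta_i$ be the
coefficient of $t^{-\gamma}$ in $b_i(g)$. The series $h(g'g)$ has no term below $t^{-\gamma}$, and its coefficient of
$t^{-\gamma}$ is $\sum_i\beta_ia_i(g')$. This is a non-zero regular function of $g'$, since the $a_i$ are linearly
independent and the $\beta_i$ are not all zero.
\end{proof}

Choose a basis $\chi_1,\dots,\chi_r$ of $\Lambda$ and use it to identify $N$ with $\bR^r$. (If $r=0$ there is nothing
to prove.) Write $f_{\chi_j}\circ\pi=h_j/h_j'$ with non-zero $h_j,h_j'\in\bC[G]$, and define a semialgebraic map
$$
F:G\to\bR_+^r,\qquad F_j:=\bigl(\phi_{h_j}/\phi_{h_j'}\bigr)^{1/2}.
$$
Apply Lemma \ref{L-3.2} to a non-zero regular function vanishing outside $\pi^{-1}(X^0)$. It shows that $kx\in X^0$
for almost every $k$ when $x\in X$, and that $gx\in X^0(\cC)$ for generic $g$ when $x\in X(\cC)$. Here we use that
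$\pi$ is surjective on $\cC$-points, because $\cC$ is algebraically closed. Applying the lemma to $h_j$ and $h_j'$, we
see that \eqref{F-3.1} and \eqref{F-3.2} are well defined and that
\begin{equation}\label{F-3.3}
\sup_{g\in G}\|\Log\pi(g)-\log F(g)\|<\infty,\qquad
\trop\pi(g)=\nu F(g)\quad(g\in G(\cC)).
\end{equation}

The following is our main result. For Puiseux series the polyhedrality in it was known \cite{TV}.

\begin{thm}\label{T-3.3}
Let $X$ be any spherical homogeneous space and $Y\subset X$ a non-empty subvariety. Then $\Trop Y$ is a finite union of
rational polyhedral cones, independent of $\cR$, and
$$
\dist(\Log Y,\Trop Y)<\infty.
$$
In particular \eqref{F-1.2} holds.
\end{thm}

\begin{proof}
The set $S:=\pi^{-1}(Y)$ is semialgebraic, and $\pi$ maps $S$ onto $Y$ and $S(\cC)$ onto $Y(\cC)$. The assertion
follows from \eqref{F-3.3} and from \eqref{F-2.8} applied to $S$ and $F$.
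\end{proof}

We now translate this into the setting of \cite{BHHK}. Let $X$ be quasi-affine and let
$\Gamma=\{\lambda_1,\dots,\lambda_s\}\subset\Lambda$ be any finite set of weights with $f_{\lambda_j}\in\bC[X]$. For
$\lambda\in\Gamma$ the translates of $f_\lambda$ span an irreducible module $V_\lambda\subset\bC[X]$. The associated
spherical function is $\phi_\lambda:=\sum_i|u_i|^2$, where $(u_i)$ is an orthonormal basis of $V_\lambda$ for a
$K$-invariant inner product. For $0<t<1$ put
$$
\mathrm{sLog}_{\Gamma,t}(x):=\bigl(\log_t\phi_{\lambda_1}(x),\dots,\log_t\phi_{\lambda_s}(x)\bigr),
$$
and let $\iota:N\to\bR^s$ be evaluation at $\lambda_1,\dots,\lambda_s$.

\begin{cor}\label{C-3.4}
For every such $X$ and $\Gamma$ and every non-empty subvariety $Y$ there is a constant $M$ with
$$
\dist\bigl(\mathrm{sLog}_{\Gamma,t}(Y),\iota(\mathrm{strop}\,Y)\bigr)\le\frac M{|\log t|},\qquad0<t<1.
$$
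Hence $\mathrm{sLog}_{\Gamma,t}(Y)$ converges to $\iota(\mathrm{strop}\,Y)$ in the sense of Kuratowski as $t\to0$. For
$Y=X$ the limit is the image of the valuation cone under $\iota$.
\end{cor}

\begin{proof}
Write $f_\lambda(gx)=\sum_ia_i(g)u_i(x)$. The functions $a_i\in\bC[G]$ are linearly independent, because the translates
of $f_\lambda$ span $V_\lambda$. So for $h=f_\lambda\circ\pi$, both $\phi_h$ and $\phi_\lambda\circ\pi$ are positive definite
Hermitian forms in the $u_i\circ\pi$, and their ratio is bounded above and below. By Lemma \ref{L-3.2}\,(i),
\begin{equation}\label{F-3.4}
\tfrac12\log\phi_\lambda(x)=\<\Log x,\lambda\>+O(1)
\end{equation}
uniformly on $X$. With $p:=|\log t|$ this gives $\mathrm{sLog}_{\Gamma,t}(x)=-2p^{-1}\iota(\Log x)+O(1/p)$. Now apply
Theorem \ref{T-3.3}. The factor $2$ is immaterial because $\Trop Y$ is a cone. The set $\iota(\Trop Y)$ is closed, being a
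finite union of polyhedral cones.
\end{proof}

For $X=\GL_d(\bC)$ with the two-sided action of $\GL_d(\bC)\times\GL_d(\bC)$, the functions $f_k^2$ of Section
\ref{sec2} are spherical functions. So by \eqref{F-3.4} the two definitions of $\Log$ agree up to a linear change of
coordinates and a bounded error.

\section{The case of varying $Y$ \label{sec4}}

Let $X$ be as in Section \ref{sec3}. Let $\cY\subset\bC^k\times X$ be a constructible set with fibres $Y_b$, and let
$\cB\subset\bC^k$ be its projection. For $b\in\cB(\cC)$ the fibre $Y_b$ is defined over $\cC$, and $\Trop Y_b$ denotes the
closure of $\trop Y_b(\cC)$. It need not be a cone. Apply Lemma \ref{L-2.4} to the preimage of $\cY$ in $\bC^k\times G$
and to $F$. In view of \eqref{F-3.3}, $\cB$ is a finite union of semialgebraic sets $\cB'$, with maps $c$ and $P\in\cP$,
such that
\begin{align}
\dist\bigl(\Log Y_b,P(\log c(b))\bigr)&\le M,&&b\in\cB', \label{F-4.1}\\
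\Trop Y_b&=P(\nu c(b)),&&b\in\cB'(\cR). \label{F-4.2}
\end{align}
In particular $\Trop Y_b$ does not change when $\cR$ is enlarged.

We first let $b$ move along a curve. Let $\cO$ be the ring of finite sums $\sum_jt^{\gamma_j}h_j(t)$, where
$\gamma_j\in\bR$ and the $h_j$ are convergent complex power series. Its elements are both Hahn series and functions of small
$t>0$. From now on $t=e^{-p}$. The ring $\cO$ contains the convergent Puiseux series, and also the entries of $A^p$ for any
positive definite matrix $A$.

\begin{lemma}\label{L-4.1}
Let $S$ be a semialgebraic set and let $b\in S(\cH)$ have coordinates in $\cO$. Then $b(t)\in S$ for all small $t>0$.
Moreover, for every semialgebraic $c:S\to\bR_+^m$,
$$
\log c(b(t))=p\,\nu c(b)+O(1)\qquad\mbox{as $p\to\infty$}.
$$
\end{lemma}

\begin{proof}
Collect the terms of an element of $\cO$ whose exponents differ by integers. This shows that the function vanishes if the
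series does, and that otherwise it is asymptotic to the lowest term of the series. Hence a real polynomial has the same sign
at $b$ as at $b(t)$ for small $t$. This proves the first assertion.

For the second we may take $m=1$. Put $\gamma:=\nu(c(b))$. There is a real $M$ with $M^{-1}\le t^\gamma c(b)\le M$ in $\cH$.
Apply the first assertion to the point $(b,t^\gamma)$ and the set $\{(z,u)\in S\times\bR:M^{-1}\le uc(z)\le M\}$.
\end{proof}

\begin{thm}\label{T-4.2}
Take $\cR=\cH$ and let $b\in\cB(\cC)$ have coordinates in $\cO$. Then there is a constant $M'$ such that
$$
\dist\bigl(p^{-1}\Log Y_{b(t)},\Trop Y_b\bigr)\le M'/p
$$
for all sufficiently large $p$.
\end{thm}

\begin{proof}
Choose $\cB'$ with $b\in\cB'(\cH)$. By Lemma \ref{L-4.1}, $b(t)\in\cB'$ for small $t$, and $\log c(b(t))$ stays at bounded
distance from $p\,\nu c(b)$. By \eqref{F-4.1} and property (b), $\Log Y_{b(t)}$ stays at bounded distance from
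$P(p\,\nu c(b))$. This last set equals $p\,\Trop Y_b$ by homogeneity and \eqref{F-4.2}.
\end{proof}

For a torus, convergence in degenerating families is Jonsson's theorem \cite{Jo}. Theorem \ref{T-4.2} adds a rate, valid on
the whole of the unbounded sets.

The constant in Theorem \ref{T-3.3} cannot be uniform in a family, as one sees by taking $Y$ to be a point. It becomes uniform
if the tropical variety is allowed to come from a member of the family defined over $\cC$.

\begin{thm}\label{T-4.3}
There is a constant $M'$, depending only on the family $\cY$, with the following properties:
\begin{itemize}
\item[(i)] for every $b\in\cB$ there is a $b'\in\cB(\cC)$ with $\dist(\Log Y_b,\Trop Y_{b'})\le M'$;
\item[(ii)] for every $b'\in\cB(\cC)$ there is a $b\in\cB$ satisfying the same inequality.
\end{itemize}
\end{thm}

\begin{proof}
It suffices to treat one non-empty $\cB'$. By \eqref{F-2.8} applied to $\cB'$ and $c$, there is a finite $M_1$ with
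$$
\dist\bigl(\log c(\cB'),\nu c(\cB'(\cR))\bigr)<M_1.
$$
So, given either $b\in\cB'$ or $b'\in\cB'(\cR)$, we can choose the other so that $\|\log c(b)-\nu c(b')\|\le M_1$. Then
\eqref{F-4.1}, \eqref{F-4.2} and property (b) give the inequality with $M'=M+LM_1$.
\end{proof}

For example, let $X$ be $(\bC^*)^d$ or $\GL_d(\bC)$. The subvarieties defined by equations of degree at most $D$ form one family,
because the equations may be replaced by a basis of their span. So the amoeba of each of them is within a distance $M'(d,D)$ of a
tropical variety defined over Puiseux series by equations of degree at most $D$, and conversely. For hypersurfaces in a torus,
results of this kind are known with explicit constants \cite{Mi,AKNR}; see also the spine of \cite{PR}. We do not know an earlier
statement in arbitrary codimension, even for the torus. Our proof does not supply a formula for $M'(d,D)$.

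\section{Limit of $\{|y|^{1/p}:y\in Y\}$ as $p\to\infty$ \label{sec5}}

We return to the notation of Section \ref{sec2}. The eigenvalues of $|y|^{1/p}=(y^*y)^{1/2p}$ are the exponentials of the entries
of $p^{-1}\Log y$, so it is natural to ask for the limit of these matrices themselves. Let $u_1,\dots,u_d$ be orthonormal
eigenvectors of $|y|$ for the eigenvalues $s_1,\dots,s_d$, and let $E_k(y)$ be the orthogonal projection onto the span of
$u_1,\dots,u_k$. It is uniquely determined when $s_k>s_{k+1}$. With $s_{d+1}:=0$ we have
\begin{equation}\label{F-5.1}
|y|^{1/p}=\sum_{k=1}^d\bigl(s_k^{1/p}-s_{k+1}^{1/p}\bigr)E_k(y).
\end{equation}
The next lemma is proved by the argument of \cite[Theorem 2.5]{AH}, where $y=B^{p/2}A^{p/2}$. For Laurent series its assertion on
eigenvalues is the theorem of \cite{KMa}.

\begin{lemma}\label{L-5.1}
Let $y$ be a $d\times d$ matrix over $\cO$ with $\det y\ne0$, and let $\xi:=\trop y$. Then
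$$
Z(y):=\lim_{p\to\infty}|y(t)|^{1/p}
$$
exists and $\Log Z(y)=\xi$. If $\xi_k>\xi_{k+1}$, then $E_k(y(t))\to E_k(Z(y))$.
\end{lemma}

\begin{proof}
By the definition of $\eta_k$, the matrix $t^{\eta_k}y(t)^{\wedge k}$ converges to some $Q_k\ne0$. Taking norms shows that
$p^{-1}\Log y(t)\to\xi$.

Suppose that $\xi_k>\xi_{k+1}$. The ratio of the second to the first singular value of $y(t)^{\wedge k}$ is $s_{k+1}/s_k$, which
tends to $0$. So $Q_k$ has rank one, and the line spanned by $u_1\wedge\dots\wedge u_k$ converges. The Pl\"ucker map is a
continuous injection of a compact space, and hence a homeomorphism onto a closed set. It follows that $E_k(y(t))$ converges.

In \eqref{F-5.1} the terms with $k<d$ and $\xi_k=\xi_{k+1}$ tend to $0$, and the others converge. The limiting projections are
nested, so they are the spectral projections of the limit.
\end{proof}

Recall that sets $F_p$ converge to $F$ in the sense of Kuratowski if every point of $F$ is a limit of points $x_p\in F_p$, and every
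limit of points $x_n\in F_{p_n}$ with $p_n\to\infty$ belongs to $F$.

\begin{thm}\label{T-5.2}
Let $Y\subset\GL_d(\bC)$ be a non-empty semialgebraic set and let $\cR$ be the field of convergent real Puiseux series. In the
space of positive definite matrices, the sets $\{|y|^{1/p}:y\in Y\}$ converge in the sense of Kuratowski to the closure of
$\{Z(y):y\in Y(\cR)\}$.
\end{thm}

\begin{proof}
If $y\in Y(\cR)$, then $y(t)\in Y$ for small $t$ by Lemma \ref{L-4.1}. So $Z(y)$ is a limit of points of our sets. The set of all
such limits is closed, which proves the first half.

Conversely, let $y_n\in Y$ and $p_n\to\infty$, and suppose that $|y_n|^{1/p_n}$ converges to a positive definite $Z$. Put
$\xi:=\Log Z$ and $\Sigma:=\{k<d:\xi_k>\xi_{k+1}\}$. For $\eps>0$ consider the semialgebraic set
$$
S:=\bigl\{y\in Y:s_k(y)>s_{k+1}(y)\mbox{ and }\|E_k(y)-E_k(Z)\|\le\eps\mbox{ for all }k\in\Sigma\bigr\}.
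$$
It contains $y_n$ for all large $n$, and $p_n^{-1}\Log y_n\to\xi$. Theorem \ref{T-2.5} for $S$ therefore gives $\xi\in\Trop S$.
Choose $y\in S(\cR)$ with $\|\trop y-\xi\|<\eps$.

If $\eps$ is small, $\trop y$ has a gap at every $k\in\Sigma$. Since $y(t)\in S$ for small $t$, Lemma \ref{L-5.1} gives
$\|E_k(Z(y))-E_k(Z)\|\le\eps$ for $k\in\Sigma$. Now expand $Z(y)$ and $Z$ by \eqref{F-5.1} with exponent $1$. The terms with
$k\in\Sigma$ or $k=d$ differ by $O(\eps)$. The remaining terms vanish for $Z$ and are $O(\eps)$ for $Z(y)$. Hence
$\|Z(y)-Z\|=O(\eps)$, with a constant depending only on $Z$. Letting $\eps\to0$ finishes the proof.
\end{proof}

\appendix

\section{Proof of Lemma \ref{L-2.3}}

We write $u\asymp v$ when the ratio of $u$ and $v$ lies between two positive constants. Splitting always means splitting into
finitely many semialgebraic pieces. Points of $S$ are written $(z,x)$ with $x\in\bR$.

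\medskip\noindent
{\it Step 1.}\enspace
The graph of $f_i$ is described by sign conditions on finitely many polynomials in $(z,x,w)$. At each $(z,x)\in S$, one of them is a
non-zero polynomial in $w$ that vanishes at $w=f_i(z,x)$. Otherwise all the signs would be locally constant in $w$, and the graph would
contain a vertical interval.

Write this polynomial as $\sum_jc_j(z,x)w^j$. The terms $c_jf_i^{\,j}$ have sum zero and are not all zero. So the largest of them in
modulus is at most a fixed multiple of the second largest. After splitting $S$ we therefore have, for each $i$,
$$
f_i\asymp|c_j/c_{j'}|^{1/(j'-j)}
$$
with fixed $j\ne j'$ and with polynomials $c_j,c_{j'}$ that do not vanish on the piece.

\medskip\noindent
{\it Step 2.}\enspace
Split so that each of these polynomials has constant degree in $x$. It is then the product of a non-vanishing leading coefficient,
which depends on $z$ only, and of factors $x-\zeta(z)$. The complex roots $\zeta(z)$ are semialgebraic functions when they are listed in
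lexicographic order. Collect all of them in one list, together with the function $0$.

Split again so that a fixed member $\theta$ of the list of real parts is nearest to $x$, and so that the sign $\sigma$ of $x-\theta$ is
constant. If $\sigma=0$ the piece is a graph. Otherwise put $r:=|x-\theta|>0$. For every root $\zeta$ we have
$r\le|x-\Re\zeta|\le|x-\zeta|$, and hence
$$
|\theta-\zeta|\le2|x-\zeta|,\qquad|x-\zeta|\le r+|\theta-\zeta|.
$$
Thus $|x-\zeta|\asymp\max\{r,|\theta-\zeta|\}$. Split according to which term attains each maximum. Every factor is then comparable either
to $r$ or to a positive function of $z$, and we obtain \eqref{F-2.3}.

\medskip\noindent
{\it Step 3.}\enspace
In the coordinates $(z,r)$, cylindrical decomposition \cite[Section 2.3]{BCR} writes each piece as a finite union of graphs and bands
$\alpha(z)<r<\beta(z)$, with $0\le\alpha<\beta$ and with $\beta$ either finite or identically $\infty$. Finally split the base of each
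band according to whether $\alpha=0$ or $\alpha>0$.\qed

\section{Proof of Lemma \ref{L-3.1}}

We may assume that $\|u\|_2=1$. As $E$ is finite-dimensional, $|u|$ is then bounded on $K$ independently of $u$. So it suffices to bound
$\int_K\log^-|u|\,dk$, where $\log^-:=\max\{-\log,0\}$.

The group $K$ is connected. Every element of its Lie algebra is tangent to a maximal torus, so the Lie algebra has a basis
$\xi_1,\dots,\xi_n$ with $\exp(2\pi\xi_i)=1$. Define
$$
\Phi:(\bR/2\pi\mathbb{Z})^n\to K,\qquad\Phi(\theta):=\exp(\theta_1\xi_1)\cdots\exp(\theta_n\xi_n).
$$
This map has bounded Jacobian, and it sends a neighbourhood of $0$ diffeomorphically onto a neighbourhood $U$ of the identity. Cover $K$ by
finitely many translates $k_jU$ and put $u_j(\theta):=u(k_j\Phi(\theta))$. Then
\begin{equation}\label{F-B.1}
\int_K\log^-|u|\,dk\le M_1\sum_j\int\log^-|u_j(\theta)|\,d\theta,
\end{equation}
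where $d\theta$ is the normalized measure on the torus.

The elements of $E$ are matrix coefficients of a fixed finite-dimensional representation. So each $u_j$ is a trigonometric polynomial of
bounded degree. The linear map $u\mapsto u_j$ is injective, because a real-analytic function on $K$ that vanishes on $k_jU$ is zero. Hence
the largest coefficient of $u_j$ is bounded away from $0$.

Mahler's inequality \cite{Ma} states that every coefficient of a polynomial $Q$, of degree at most $D$ in each of $n$ variables, has modulus
at most
$$
2^{nD}\exp\int\log\bigl|Q(e^{\sqrt{-1}\theta_1},\dots,e^{\sqrt{-1}\theta_n})\bigr|\,d\theta.
$$
Therefore $\int\log|u_j|\,d\theta$ is bounded below. Since $|u_j|$ is bounded above, the right-hand side of \eqref{F-B.1} is bounded.\qed

\end{document}
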